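# The analytic rank of $J_0(q)$ is at most $8/9$ of its dimension for almost all primes $q$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all primes $q$ outside a power-saving exceptional set, we show that the analytic rank of $J_0(q)$ is at most $\frac89\dim J_0(q)$. For these primes, more than 65% of the even newforms have analytic rank 0 and more than 95% of the odd newforms have analytic rank 1. These bounds are stronger than those obtained by Iwaniec, Luo and Sarnak under GRH. The proof uses the recent zero-free half-plane for Dirichlet $L$-functions. Without that input, we lower the constant $1.1891$ of Kowalski, Michel and VanderKam to $1.1452$ for every large prime.

## 1. Introduction

For $q$ prime, let $H_q$ be the set of normalized newforms of weight 2 and level $q$. Let $r_f$ be the order of vanishing of $L(s,f)$ at $s=1/2$. Then
$$|H_q|=\dim J_0(q),\qquad \operatorname{rk}_{\rm an}J_0(q)=\sum_{f\in H_q}r_f .$$
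Asymptotically half of the forms are even and half are odd. Brumer and Murty conjectured that $\operatorname{rk}_{\rm an}J_0(q)\sim\frac12\dim J_0(q)$.

Bui, Pratt and Zaharescu [BPZ] proved a dichotomy for a real odd primitive character $\psi$ of large conductor $D$. Either $L(1,\psi)\ge(\log D)^{-50}$, or for primes $D^{750}\le q\le D^C$ the ratio $\operatorname{rk}_{\rm an}/\dim$ is $\frac12+o(1)$ when $\psi(q)=1$ and at most $1+o(1)$ when $\psi(q)=-1$. They point to a significant barrier to an unconditional constant below 1.

Landau–Siegel zeros have since been excluded ([O2]; see also [Ba, Ke]). So the first alternative always holds, and the dichotomy no longer gives information about ranks. We prove rank bounds that need no exceptional character and that pass the constant 1.

To my knowledge, the best previous results for prime level are those in the first two columns below.

| | Unconditional [IS, KMV] | Under GRH [ILS] | Here, almost all $q$ |
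|---|---|---|---|
| Upper bound for $\operatorname{rk}_{\rm an}/\dim$ | $1.1891$ | $0.99$ | $8/9$ |
| Even forms with $r_f=0$ | $1/2$ | about $0.568$ | $0.654$ |
| Odd forms with $r_f=1$ | $7/8$ | about $0.943$ | $0.958$ |

Under GRH, Chandee, Li and Milinovich [CLM] obtain the proportions $0.698$ and $0.978$ in weight at least 4, on average over all squarefree levels. That average gives no information on prime levels.

**Theorem 1.** *For each $\eta>0$ there is $\delta>0$ such that all but $O_\eta(X^{1-\delta})$ primes $q\le X$ have the following properties.*

1. $\operatorname{rk}_{\rm an}J_0(q)\le\frac89\dim J_0(q)$.
2. *A proportion at least $\frac{93}{142}-\eta$ of the even forms have $r_f=0$.*
3. *A proportion at least $1-(\frac{49}{142})^3-\eta$ of the odd forms have $r_f=1$.*
4. *The Mordell–Weil rank of $J_0(q)(\mathbb Q)$ is at least $0.479\dim J_0(q)$.*

The previous unconditional constant in part 4 was $7/16$ [KMV].

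**Theorem 2.** *For every sufficiently large prime $q$,*
$$\operatorname{rk}_{\rm an}J_0(q)\le1.1452\dim J_0(q).$$

Both theorems follow from the next result. Let $\mathsf P_j$ be the Legendre polynomials, and put
$$I_j(\Delta)=(2j+1)\int_1^{1+\Delta}\mathsf P_j(y)^2\,dy,\qquad B_k(\Delta)=1+\sum_{\substack{0\le j\le k\\ j\equiv k\ (2)}}I_j(\Delta).$$

**Theorem 3.** *Fix $k\ge0$ and $\eta>0$. The inequality*
$$\frac{\#\{f\in H_q:\ r_f\equiv k\ (2),\ r_f\ge k+2\}}{|H_q|}\le\frac1{2B_k(\Delta_0)}+\eta$$
*holds with $\Delta_0=1$ for all large primes $q$. It holds with $\Delta_0=93/49$ for all but $O(X^{1-\delta})$ primes $q\le X$, for some $\delta>0$.*

The case $\Delta_0=93/49$, and hence Theorem 1, uses the following theorem, which we quote from a 2026 preprint.

**Quasi-Riemann hypothesis** (OpenAI [O1, Theorem 1.1]). *No Dirichlet $L$-function, including $\zeta(s)$, vanishes in $\Re s>7/8$.*

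Any fixed half-plane $\Re s>\theta$ with $\theta<1$ would serve. Theorem 2 does not use this input. We do not reach the conjectured constant $1/2$, and we do not remove the exceptional set from Theorem 1.

**Method.** There are two new steps.

The first lengthens the mollifier from $q^{1/2-\epsilon}$ to $q^{93/98-\epsilon}$ for almost all primes. The functional equation lets us insert a root number into the second moment. This removes $q$ from the moduli of the Kloosterman sums, and the problem becomes one about large values of Dirichlet polynomials.

The second gives each derivative of the $L$-function its own mollifier. The resulting variational problem has an exact solution.

Averaging over the level to lengthen a mollifier is an idea of Iwaniec and Sarnak [IS]. The character expansion of Kloosterman sums follows [ILS]. Combining an eighth moment with large value estimates is in the spirit of [HB1]. The passage from derivatives to ranks follows [KMV].

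## 2. Preliminaries

Throughout, $Q$ is large and $q\in[Q,2Q]$ is prime. The letter $\epsilon$ denotes an arbitrarily small positive number and $\delta$ some positive constant. Both may change from line to line. *Negligible* means $O_A(Q^{-A})$ for every $A$.

Write $\lambda=\lambda_f$ for the normalized Hecke eigenvalues. They satisfy $|\lambda(n)|\le\tau(n)$ and
$$\lambda(m)\lambda(n)=\sum_{d\mid(m,n),\ q\nmid d}\lambda(mn/d^2).\tag{2.1}$$
With $\hat q=\sqrt q/2\pi$, the functional equation is
$$\Lambda(s):=\hat q^{\,s}\Gamma(1+s)L(\tfrac12+s,f)=\varepsilon_f\Lambda(-s),\qquad \varepsilon_f=\sqrt q\,\lambda(q)=\pm1.$$

Put $\mathbb E_q[X]=\sum_{f\in H_q}X_f/(4\pi\langle f,f\rangle)$. Petersson's formula is
$$\mathbb E_q[\lambda(m)\lambda(n)]=\mathbf 1_{m=n}-2\pi\sum_{c\ge1}\frac{S(m,n;cq)}{cq}J_1\Big(\frac{4\pi\sqrt{mn}}{cq}\Big).\tag{2.2}$$
We have $\varepsilon_f\lambda(n)=\sqrt q\,\lambda(qn)$. The sum $S(1,qn;cq)$ vanishes if $q\mid c$, and equals $-S(\bar q,n;c)$ otherwise. Hence, for every $n\ge1$,
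$$\mathbb E_q[\varepsilon_f\lambda(n)]=\frac{2\pi}{\sqrt q}\sum_{q\nmid c}\frac{S(\bar q,n;c)}{c}J_1\Big(\frac{4\pi\sqrt{n/q}}{c}\Big).\tag{2.3}$$
By Weil's bound and $J_1(y)\ll y$, this is $O(\sqrt n/q)$.

**Lemma 4.** *If $L\le Q$ and $NL\le Q^2$, then*
$$\mathbb E_q\Big[\sum_{n\le N}x_n\lambda(n)\sum_{l\le L}y_l\lambda(l)\Big]=\sum_nx_ny_n+O\Big(Q^\epsilon\Big(1+\frac NQ\Big)^{1/2}\frac{\sqrt{NL}}Q\|x\|_2\|y\|_2\Big).$$

*Proof.* Apply (2.2). The terms $c>Q^{10}$ are acceptable by Weil's bound. In the other terms the argument of $J_1$ is bounded, so its power series separates $n$ from $l$ and gives a factor $O(\sqrt{NL}/cq)$. Opening the Kloosterman sum and using Cauchy–Schwarz and Parseval gives, for arbitrary coefficients,
$$\Big|\sum_{n,l}x_ny_lS(n,l;cq)\Big|\le(cq+N)^{1/2}(cq+L)^{1/2}\|x\|_2\|y\|_2 .$$
Summing over $c$ proves the lemma. ∎

We quote two results on unweighted averages. By [KM, §3], also stated in the last section of [BPZ], uniformly for $|X_f|\le1$,
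$$\frac1{|H_q|}\sum_fX_f=\frac{\mathbb E_q[\Omega(q^{1/10})X]}{\zeta(2)}+o(1),\qquad \Omega(x)=\sum_{lm^2\le x}\frac{\lambda(l^2)}{lm^2}.\tag{2.4}$$
By [KMV, Theorem 8.1],
$$\sum_{f\in H_q}r_f^2\ll|H_q|.\tag{2.5}$$

## 3. A mean value estimate

In this section $\chi$ is primitive of conductor at most $R$, and $|t|\le T$, where $1\le R,T\le Q^{O(1)}$. Put $K=R^2T^2$. A set $\mathcal S$ of pairs $(\chi,t)$ is *well spaced* if $|t-t'|\ge1$ for distinct pairs with the same character.

A *polynomial of length $X$*, where $1\ll X\le Q^{O(1)}$, means
$$D(\chi,t)=\frac1X\sum_{n\asymp X}c_n\chi(n)n^{it},\qquad c_n\ll Q^\epsilon .$$
A product of boundedly many such polynomials is again one.

Suppose $|D|\ge V$ on a well-spaced set $\mathcal S$. The hybrid large sieve and Huxley's large value theorem [IK, Theorems 9.16 and 9.18] give
$$|\mathcal S|\ll Q^\epsilon V^{-2}(1+K/X),\qquad |\mathcal S|\ll Q^\epsilon\big(V^{-2}+KX^{-2}V^{-6}\big).\tag{3.1}$$
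Both bounds hold even with $R^2T$ in place of $K$.

We also use the eighth moment bound
$$\sum_\chi\int_{-T}^T|L(\tfrac12+it,\chi)|^8\,dt\ll K^{1+\epsilon}.\tag{3.2}$$
This goes back to Huxley [Hu]. It follows from the approximate functional equation and the hybrid large sieve, applied to fourth powers of sums of length $(RT)^{1/2+\epsilon}$.

### Blocks

Call $w$ *inert* if it is supported in a fixed compact subset of $(0,\infty)$ and $w^{(j)}\ll_{j,\epsilon}Q^\epsilon$ for all $j$ and $\epsilon$. Its Mellin transform satisfies $\tilde w(s)\ll_{j,\epsilon}Q^\epsilon(1+|s|)^{-j}$ in vertical strips. So Mellin integrals can be truncated at height $Q^{o(1)}$ with negligible error.

A *plain block* of length $X$ is a sequence $\mathbf 1_{(n,\mathfrak m)=1}w(n/X)$, with $w$ inert and $\mathfrak m\le Q^{O(1)}$. A *Möbius block* is $\mu(n)$ times a plain block. Each block defines a polynomial of length $X$.

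Call $(\chi,t)$ *polar* if $\chi$ is trivial and $|t|\le Q^{1/100}$.

**Lemma 5.** *Let $D$ be the polynomial of a block of length $X$.*

(i) *We have $D(\chi,t)\ll Q^\epsilon X^{-1/8}$, unless the block is plain and $(\chi,t)$ is polar.*

(ii) *If the block is plain and $\mathcal S$ is well spaced with no polar pair, then $\sum_{\mathcal S}|D|^8\ll Q^\epsilon KX^{-4}$.*

*Proof.* We have
$$D(\chi,t)=\frac1{2\pi i}\int_{(2)}\tilde w(s)X^{s-1}L^{(\mathfrak m)}(s-it,\chi)^{\pm1}\,ds .$$
Here the Euler factors at $p\mid\mathfrak m$ are omitted, and the sign is $+$ for a plain block. The omitted product and its inverse are $O(Q^\epsilon)$ in $\Re s\ge1/2$. At a non-polar pair, any residue at $s=1+it$ is negligible.

The zero-free half-plane gives $L(s,\chi)^{\pm1}\ll(R(2+|\Im s|))^\epsilon$ in $\Re s\ge7/8+\epsilon$, away from the pole of $\zeta$. This is Littlewood's argument with the Borel–Carathéodory and three circles theorems [T, §14.2]. Moving the contour to $\Re s=7/8+\epsilon$ proves (i).

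For (ii), move to $\Re s=1/2$ and use Hölder's inequality, the spacing condition and (3.2). ∎

**Proposition 6.** *Fix $\Delta<93/49$. Let $W$ be any polynomial of length $Q$. Let $A_1,A_2$ come from plain blocks whose lengths have product $N\le Q^{1+o(1)}$. Let $A_3,A_4$ come from Möbius blocks whose lengths have product $L$, with $Q^{1/10}\le L\ll Q^\Delta$. Then, for some $\delta>0$,*
$$\sum_\chi\int_{-T}^T|WA_1A_2A_3A_4|\,dt\ll Q^{-\delta}\Big(1+\frac{KQ}{NL}\Big).$$

*Proof.* By Lemma 5(i), the polar pairs contribute $O(Q^{1/100-1/80+\epsilon})$. We discard them.

**Step 1: decomposition.** Suppose a Möbius block is supported on $m\le V^5$, with $V^5$ comparable to its length. Let $\mu_V$ be $\mu$ times a smooth cutoff which equals 1 on $[1,V]$ and vanishes beyond $2V$. Heath-Brown's identity (cf. [HB2]) gives, for $m\le V^5$,
$$\mu(m)=\sum_{j=1}^5(-1)^{j-1}\binom5j\big(\mu_V^{*j}*1^{*(j-1)}\big)(m).$$
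Indeed, $\mu*(\mathbf 1_{n=1}-1*\mu_V)^{*5}$ vanishes in this range.

Apply a smooth dyadic partition to each variable, and separate the variables by Mellin inversion. Up to a negligible error, $A_3A_4$ becomes a combination, of total mass $Q^{o(1)}$, of products $Y_1\cdots Y_s$ of block polynomials with $s\le18$. The product of the lengths is $\asymp L$. Each Möbius block among them has length $\ll L^{1/5}$.

**Step 2: passage to exponents.** Suppose the proposition is false. Then, along a sequence $Q\to\infty$, one of these products contributes at least $Q^{-o(1)}(1+KQ/NL)$.

Bound the integral by sums over two well-spaced sets. Put $A=A_1A_2$. Points where one of $W,A,Y_i$ is smaller than $Q^{-3}$ contribute $O(KQ^{-3+\epsilon})$ and can be ignored. Split the other points dyadically by the sizes of these polynomials, and pass to a subsequence.

We obtain a well-spaced set $\mathcal S$ and fixed nonnegative exponents such that, up to factors $Q^{o(1)}$,
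$$|\mathcal S|=Q^h,\quad K=Q^\kappa,\quad N=Q^n,\quad L=Q^\ell,\quad \operatorname{length}(Y_i)=Q^{y_i},$$
and on $\mathcal S$,
$$|W|=Q^{-w},\qquad |A|=Q^{-a},\qquad |Y_i|=Q^{-b_i}.$$
Here $h\le\kappa$, $n\le1$, $\frac1{10}\le\ell\le\Delta$ and $\sum y_i=\ell$. With $b=\sum b_i$ and $\kappa_0=n+\ell-1$, our supposition says
$$h-w-a-b\ge(\kappa-\kappa_0)_+.\tag{3.3}$$

Say that a polynomial has *type* $(\lambda,d)$ if its length is $Q^{\lambda+o(1)}$ and its modulus on $\mathcal S$ is at least $Q^{-d-o(1)}$. For such a polynomial, (3.1) gives
$$h\le2d+(\kappa-\lambda)_+,\tag{3.4}$$
and also
$$2d<h\quad\Longrightarrow\quad \kappa\ge h-2d+\lambda\ \text{ and }\ \kappa\ge h-6d+2\lambda.\tag{3.5}$$

**Step 3: constraints on the exponents.** Apply (3.4) to $WA$ and to $Y_1\cdots Y_s$:
$$h\le2(w+a)+(\kappa-1-n)_+,\qquad h\le2b+(\kappa-\ell)_+ .$$
Since $1+n>\kappa_0$ and $\ell\ge\kappa_0$, these contradict (3.3) if $\kappa>\kappa_0$. So $\kappa\le\kappa_0$, both positive parts vanish, and (3.3) forces
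$$h=2(w+a)=2b.$$

Put $g=2-\ell>0$ and $\nu=2\ell-2-\kappa$, so that
$$\kappa=\ell-g-\nu.$$
Lemma 5(ii) and Cauchy–Schwarz give $h\le4a+\kappa-2n$. Since $n\ge\kappa-\ell+1$, it follows that $4a\ge h-\nu$. Also (3.4) for $W^2$ gives $h\le4w$. Therefore
$$h\le4w\le h+\nu.\tag{3.6}$$
In particular $\nu\ge0$ and $\kappa<\ell$.

Write $h=2u\ell$, so $b=u\ell$. Lemma 5(i) gives $b\ge\ell/8$, so $u>0$. Since $h\le\kappa<\ell$, we have $u<1/2$.

Choose $i$ with $y_i>0$ and $b_i\le uy_i$, and write $Y=Y_i$, $y=y_i$. Then $Y$ has type $(y,uy)$. We claim that $y<\ell/4$. For a Möbius block this follows from Step 1. For a plain block, Lemma 5(ii) gives $2u\ell\le8uy+\kappa-4y$, so
$$4y(1-2u)\le\kappa-2u\ell<\ell(1-2u).$$

Let $j$ be the largest integer with $jy<\ell/2$, and put $x=\ell/2-jy$. Then $j\ge2$, so $x\le\ell/2-2y$. Also $0<x\le y$. Hence
$$0<x\le\ell/6.$$

**Step 4: the contradiction.** Suppose first that $\nu\ge4ux$. The polynomial $Y^{2j}$ has type $(\ell-2x,\ u(\ell-2x))$, so (3.5) applies. Its two inequalities give
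$$g\le2x(1-4u),\qquad g\le(4u-1)(\ell-4x).$$
The right sides cannot both be positive, which contradicts $g>0$.

Suppose instead that $\nu<4ux$. By (3.6), the polynomial $WY^j$ has type
$$(\ell+g/2-x,\ \ u\ell-ux+\nu/4).$$
Again (3.5) applies, and it gives
$$x(1-2u)\ge\tfrac32g+\tfrac12\nu,\qquad (4u-1)\ell+x(2-6u)\ge2g-\tfrac12\nu.$$
If $u>11/24$, the first inequality gives $g\le\ell/108$. If $u\le11/24$, add nine times the first inequality to the second and use $x\le\ell/6$:
$$\tfrac{31}2g\le x(11-24u)+(4u-1)\ell\le\tfrac56\ell.$$
In both cases $2-\ell=g\le5\ell/93$. This means $\ell\ge93/49$, contrary to $\ell\le\Delta$. ∎

## 4. Averages with the root number

We use the following *splitting rule*. The condition $h\mid v_1\cdots v_j$ is the disjoint union, over factorizations $h=h_1\cdots h_j$, of the conditions
$$v_i=h_iv_i',\qquad (v_i',h_{i+1}\cdots h_j)=1\qquad(1\le i\le j).$$
To see this, take $h_1=(h,v_1)$ and induct. The substitution turns a block of length $X$ into $0$ or $\pm1$ times a block of the same kind and of length $X/h_i$.

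**Proposition 7.** *Fix $\Delta<93/49$ and an integer $n_0\ge1$. Let $a_1,a_2$ be plain blocks whose lengths have product $N$. Let $a_3,a_4$ be Möbius blocks whose lengths have product $L$. Suppose that*
$$N\le Q^{1+o(1)},\qquad L\ll Q^\Delta,\qquad N/L\ll Q^{2/3}.$$
*Then, for some $\delta>0$,*
$$\sum_{Q\le q\le2Q}\Big|\sum_{v_1,\dots,v_4}a_1(v_1)\cdots a_4(v_4)\,\mathbb E_q[\varepsilon_f\lambda(n_0v_1v_2v_3v_4)]\Big|\ll Q^{1-\delta}\sqrt{NL}.$$

*Proof.* Replace the absolute values by coefficients of modulus one depending on $q$. Insert (2.3) with $n=n_0v_1v_2v_3v_4$. By Weil's bound, the terms $c>Q^{10}$ contribute $O(\sqrt{NL})$.

**Expansion into characters.** Let $G_\psi(n)=\sum_{x\bmod c}\psi(x)e^{2\pi inx/c}$. For $q\nmid c$, orthogonality gives
$$S(\bar q,n;c)=\frac1{\varphi(c)}\sum_{\psi\bmod c}\psi(q)G_\psi(1)G_\psi(n).$$
Let $\psi$ be induced by the primitive character $\chi\bmod r$, and write $c=re$. Then $G_\psi(1)=\mu(e)\chi(e)\tau(\chi)$, where $\tau(\chi)$ is the Gauss sum. When $(r,e)=1$, the Chinese remainder theorem shows that $G_\psi(n)$ is $\chi(e)\bar\chi(n)\tau(\chi)$ times a Ramanujan sum modulo $e$. Thus
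$$S(\bar q,n;c)=\sum_{re=c}\frac{\mu(e)}{\varphi(r)\varphi(e)}\sum_{h\mid(e,n)}h\,\mu(e/h)\sum_{\substack{\chi\bmod r\\ \rm primitive}}\tau(\chi)^2\chi(qe^2)\bar\chi(n).$$

Fix $e$ and $h\mid e$, and apply the splitting rule to $h\mid n_0v_1v_2v_3v_4$. We get new blocks, with polynomials $A_1,\dots,A_4$ and length products $N',L'$ satisfying
$$N'\le N,\qquad L/h\le L'\le L,\qquad N'L'\asymp NL/h.$$

**Separation of variables.** Restrict to $R/2<r\le R$, and put $Z=\sqrt{NL/Q}$. The argument $y$ of $J_1$ is then $\asymp Y:=Z/(eR)$. Choose a fixed $\phi\in C_c^\infty(0,\infty)$ with $\phi(y/Y)=1$ on this range, and write
$$J_1(y)\phi(y/Y)=\int_{\mathbb R}F(t)y^{2it}\,dt.$$

The Mellin transform of $J_1$ is $2^{s-1}\Gamma(\frac{1+s}2)/\Gamma(\frac{3-s}2)$. It is holomorphic for $\sigma=\Re s>-1$, where it is $O_\sigma((1+|\Im s|)^{\sigma-1})$. Mellin convolution with the rapidly decreasing $\tilde\phi$ gives $F(t)\ll_\sigma Y^{-\sigma}(1+|t|)^{\sigma-1}$. Taking $\sigma=1$ and $\sigma=-1+\epsilon$, we find
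$$Y|F(t)|\ll\min\Big\{1,\Big(\frac Y{1+|t|}\Big)^{2-\epsilon}\Big\}.\tag{4.1}$$

The sum over $q$, including the condition $q\nmid e$, now has modulus $Q^{1/2}|W(\bar\chi,t)|$ for a polynomial $W$ of length $Q$. Since $|\tau(\chi)|^2=r$ and $hN'L'\asymp NL$, the terms under consideration contribute
$$\ll\frac{Q^{1+\epsilon}\sqrt{NL}}e\sum_{\operatorname{cond}\chi\le R}\int_{\mathbb R}Y|F(t)|\,|WA_1A_2A_3A_4|\,dt.\tag{4.2}$$

**Estimation.** The range $|t|>Q^{50}$ is acceptable by (4.1) and trivial bounds. For $1+|t|\asymp T\le Q^{50}$, put $K=R^2T^2$. Then
$$Y|F(t)|\ll Q^\epsilon\min\{1,\ Z^2/(e^2K)\}.$$

If $L'\ge Q^{1/10}$, we use $Z^2/e^2\ll N'L'/Q$. Proposition 6 then bounds this part of the sum and integral in (4.2) by $O(Q^{-\delta})$.

If $L'<Q^{1/10}$, the trivial estimate bounds it by
$$Q^\epsilon\frac{Z^2}{e^2}=Q^\epsilon\frac N{QL}\Big(\frac Le\Big)^2\ll Q^{-1/3+1/5+\epsilon}.$$

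Summing over dyadic $R$ and $T$, over $h$ and its factorizations, and over $e\le Q^{10}$ costs a factor $Q^\epsilon$. ∎

## 5. The mollified moments

Put $\mathcal L=\frac12\log Q$ and $\xi(a)=\Lambda(a/\mathcal L)$. Fix $z\ge2$, and let $\mathfrak p=\prod_{p\le z}p$. For real $P\in C_c^\infty(-\infty,\Delta)$ define
$$M(P)=\mathcal L\sum_{(m,\mathfrak p)=1}\frac{\mu(m)\lambda(m)}{\sqrt m}P\Big(\frac{\log m}{\mathcal L}\Big).$$
This mollifier has length at most $Q^{\Delta/2}$.

For a function of the $\lambda(p)$, let $\langle\cdot\rangle$ denote its mean under the product Sato–Tate measure. The $\lambda(n)$ are orthonormal for this measure. Put
$$\rho=\prod_{p\le z}\Big(1-\frac1p\Big)^{-1},\qquad L_z=\rho\prod_{p\le z}\Big(1-\frac{\lambda(p)}{\sqrt p}+\frac1p\Big)^{-1},\qquad \mathfrak S_z=\prod_{p>z}\Big(1+\frac1{(p-1)^3}\Big).$$

**Proposition 8.** *Fix $\Delta<93/49$, real $P_1,P_2\in C_c^\infty(-\infty,\Delta)$, integers $i,j\ge0$, and a polynomial $U$ in the $\lambda(p)$ with $p\le z$. For $\nu=1,2$ put $m_\nu(a)=e^a(aP_\nu(0)-P_\nu'(0))$, and let*
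$$\begin{aligned}\mathcal B(a,b)={}&m_1(a)m_2(b)+m_1(-a)m_2(-b)\\&+\int_{-1}^1e^{(a+b)x}dx\int_0^\infty(P_1''-a^2P_1)(P_2''-b^2P_2)\,du.\end{aligned}$$
*For all but $O(Q^{1-\delta})$ primes $q\in[Q,2Q]$,*
$$\mathbb E_q[U\xi^{(i)}(0)M(P_1)]=\langle UL_z\rangle\,m_1^{(i)}(0)+o(1),$$
$$\mathbb E_q[U\xi^{(i)}(0)\xi^{(j)}(0)M(P_1)M(P_2)]=\mathfrak S_z\langle UL_z^2\rangle\,\partial_a^i\partial_b^j\mathcal B(0,0)+o(1).$$
*If $\Delta<1$, there are no exceptional primes and the zero-free half-plane is not used.*

*Proof.* Let $\alpha=a/\mathcal L$ and $\beta=b/\mathcal L$, with $|a|=1$ and $|b|=2$. We evaluate the moments with $\Lambda(\alpha)$ and $\Lambda(\beta)$ in place of the derivatives, uniformly on these circles. Besides an error $o(1)$, we allow an error whose absolute values sum over $q$ to $O(Q^{1-\delta})$. Cauchy's integral formula followed by Markov's inequality then gives the proposition. The second kind of error occurs only in Step 3.

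Write $U=\sum u(n_0)\lambda(n_0)$, a finite sum over $n_0\mid\mathfrak p^\infty$. Put $\sigma(l)=\sum_{l_1l_2=l}l_1^{-\alpha}l_2^{-\beta}$. For a finite sum $C=\sum c_l\lambda(l)l^{-1/2}$ define
$$D_1(C;\alpha)=\sum_l\frac{c_l}{l^{1+\alpha}},\qquad D_2(C;\alpha,\beta)=\zeta(1+\alpha+\beta)\sum_l\frac{c_l\sigma(l)}l.$$
All coefficients $c_l$ below are $O(Q^\epsilon)$.

**Step 1: the first moment.** Moving the contour far to the left and using the functional equation shows that, up to a negligible error,
$$\Lambda(\alpha)=\frac1{2\pi i}\int_{(2)}\Lambda(\alpha+s)Q^{0.51s}e^{s^2}\frac{ds}s=\sum_nx_n\lambda(n).$$
The terms $n>Q^{1.01+\epsilon}$ are negligible, and the others satisfy $x_n\ll Q^\epsilon n^{-1/2}$. For $n\le Q$, moving to $\Re s=-1/2$ gives
$$x_n=n^{-1/2-\alpha}\big(\hat q^{\,\alpha}\Gamma(1+\alpha)+O(\sqrt{n/Q})\big).$$
The sum $C=UM(P_1)$ has length $O(Q^{0.95})$. So Lemma 4 gives, for every $q$,
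$$\mathbb E_q[\Lambda(\alpha)C]=\hat q^{\,\alpha}\Gamma(1+\alpha)D_1(C;\alpha)+O(Q^{-1/100}).\tag{5.1}$$

**Step 2: short twists of the second moment.** The functional equation gives $\Lambda(\alpha)\Lambda(\beta)=H(\alpha,\beta)+H(-\alpha,-\beta)$, where
$$H(\alpha,\beta)=\frac1{2\pi i}\int_{(2)}\Lambda(\alpha+s)\Lambda(\beta+s)\Big(1-\frac{4s^2}{(\alpha+\beta)^2}\Big)e^{s^2}\frac{ds}s.$$
By (2.1), the product of the two $L$-functions in the integrand is
$$\sum_{q\nmid d}\frac1{d^{1+\alpha+\beta+2s}}\sum_{n_1,n_2}\frac{\lambda(n_1n_2)}{n_1^{1/2+\alpha+s}n_2^{1/2+\beta+s}}.\tag{5.2}$$
The terms $d^2n_1n_2>Q^{1+o(1)}$ are negligible, for a suitable $o(1)$. In particular, the condition $q\nmid d$ may be dropped.

Let $C$ have length $O(Q^{1-\eta})$ with $\eta>0$ fixed, and apply Lemma 4. In the diagonal term, move the contour to $\Re s=-1/2$. The pole of $\zeta(1+\alpha+\beta+2s)$ is cancelled, so only $s=0$ contributes a residue. For every $q$ we get
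$$\mathbb E_q[\Lambda(\alpha)\Lambda(\beta)C]=\sum_\pm\hat q^{\,\pm(\alpha+\beta)}\Gamma(1\pm\alpha)\Gamma(1\pm\beta)D_2(C;\pm\alpha,\pm\beta)+O(Q^{-\eta/2+\epsilon}).\tag{5.3}$$
If $\Delta<1$, this applies directly to $C=UM(P_1)M(P_2)$.

**Step 3: long twists.** In general, (2.1) gives
$$\begin{aligned}UM(P_1)M(P_2)={}&\mathcal L^2\sum_{n_0}u(n_0)\sum_{(d_0,\mathfrak p)=1}\frac{\mu^2(d_0)}{d_0}\\&\times\sum_{(l_1l_2,d_0\mathfrak p)=1}\frac{\mu(l_1)\mu(l_2)\lambda(n_0l_1l_2)}{\sqrt{l_1l_2}}\prod_{\nu=1}^2P_\nu\Big(\frac{\log d_0l_\nu}{\mathcal L}\Big).\end{aligned}\tag{5.4}$$
Partition smoothly into ranges $l_\nu\asymp L_\nu$, and put $L=L_1L_2\ll Q^\Delta$. Formula (5.3) handles the pieces with $L\le Q^{1/2}$. The other pieces form a combination, of total mass $Q^{o(1)}$, of sums
$$C=L^{-1/2}\sum_{l_1,l_2}a_3(l_1)a_4(l_2)\lambda(n_0l_1l_2)$$
with Möbius blocks $a_3,a_4$. We show that both sides of (5.3) are small for such a $C$, on average over $q$.

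For the right side, we may assume $L_1\ge Q^{1/4}$. For fixed $l_2$,
$$\sum_{(l_1,d_0\mathfrak p)=1}\frac{\mu(l_1)\sigma(l_1l_2)}{l_1^s}=\prod_{p\nmid d_0\mathfrak pl_2}\Big(1-\frac{\sigma(p)}{p^s}\Big)\prod_{p\mid l_2}\Big(\sigma(p)-\frac{\sigma(p^2)}{p^s}\Big).$$
This is $\zeta(s+\alpha)^{-1}\zeta(s+\beta)^{-1}$ times a function that is holomorphic and $O(Q^\epsilon)$ in $\Re s\ge3/4$. As in Lemma 5(i), it follows that
$$D_2(C;\pm\alpha,\pm\beta)\ll Q^\epsilon L_1^{-1/8}\ll Q^{-1/32+\epsilon}.$$

For the left side, insert the root number:
$$\Lambda(\alpha)\Lambda(\beta)=\varepsilon_f\Lambda(\alpha)\Lambda(-\beta)=\varepsilon_f\big(H(\alpha,-\beta)+H(-\alpha,\beta)\big).$$
Expand by (5.2), partition $n_1,n_2$ smoothly, and discard the negligible ranges. Move to $\Re s=1/\mathcal L$ and truncate at $|\Im s|\le\log Q$. The powers of $\hat q$ are now bounded.

The left side of (5.3) is therefore majorized by a combination, independent of $q$ and of total mass $Q^{o(1)}$, of expressions
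$$\frac1{\sqrt{NL}}\Big|\sum a_1(n_1)a_2(n_2)a_3(l_1)a_4(l_2)\,\mathbb E_q[\varepsilon_f\lambda(n_1n_2)\lambda(n_0l_1l_2)]\Big|.\tag{5.5}$$
Here $a_1,a_2$ are plain blocks whose lengths have product $N\le Q^{1+o(1)}$.

Since $l_1,l_2<q$, relation (2.1) gives
$$\lambda(n_1n_2)\lambda(n_0l_1l_2)=\sum_{g\mid n_1n_2,\ g\mid n_0l_1l_2}\lambda(n_0n_1n_2l_1l_2/g^2).$$
Apply the splitting rule to both divisibility conditions. For each $g$ we get $O(Q^\epsilon)$ sums of the shape in Proposition 7, with $n_0$ replaced by a divisor. Their length products are $\asymp N/g$ and $\asymp L/g$, with ratio at most $Q^{1/2+o(1)}$.

Hence the sum of (5.5) over $q$ is $\ll Q^{1-\delta+\epsilon}\sum_{g\ll N}1/g$. So (5.3) holds for $C=UM(P_1)M(P_2)$, with an error of the permitted kind.

**Step 4: the main terms.** We use the Fourier method familiar from sieve theory. Write
$$P(u)=\frac1{2\pi i}\int_{(4)}\hat P(s)e^{-su}ds,\qquad \hat P(s)=\int_{\mathbb R}P(u)e^{su}du.$$
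The function $\hat P$ decreases rapidly on vertical lines. Use the variable $s_\nu$ for $P_\nu$, and put $\gamma_\nu=s_\nu/\mathcal L$.

The Euler products below converge absolutely and are $O(\mathcal L^{O(1)})$. We may therefore restrict to $|s_\nu|\le\mathcal L^{1/2}$, where we can use $\zeta(1+s)\sim1/s$. By orthonormality,
$$\langle UL_z\rangle=\rho\sum_{n_0}\frac{u(n_0)}{\sqrt{n_0}},\qquad \langle UL_z^2\rangle=\rho^3\sum_{n_0}\frac{u(n_0)\tau(n_0)}{\sqrt{n_0}}.$$

The Euler product in $D_1$ is
$$\prod_{p>z}(1-p^{-1-\alpha-\gamma_1})\sim\rho\,(a+s_1)/\mathcal L.$$
Since $\hat q^{\,\alpha}\Gamma(1+\alpha)\to e^a$, the quantity (5.1) tends to $\langle UL_z\rangle m_1(a)$.

By (5.4), the Euler product in $D_2$ is
$$\prod_{p>z}\Big(1+\frac1{p^{1+\gamma_1+\gamma_2}}-\frac{\sigma(p)}{p^{1+\gamma_1}}-\frac{\sigma(p)}{p^{1+\gamma_2}}+\frac{\sigma(p^2)}{p^{2+\gamma_1+\gamma_2}}\Big)\sim\frac{\rho^3\mathfrak S_z\,\zeta(1+\gamma_1+\gamma_2)}{\prod_\nu\zeta(1+\alpha+\gamma_\nu)\zeta(1+\beta+\gamma_\nu)}.$$
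The constant comes from the identity $1-3/p+3/p^2=(1-1/p)^3(1+(p-1)^{-3})$.

Now write $1/(s_1+s_2)=\int_0^\infty e^{-(s_1+s_2)u}du$. The $+$ term of (5.3) tends to $\mathfrak S_z\langle UL_z^2\rangle$ times
$$\frac{e^{a+b}}{a+b}\int_0^\infty\prod_{\nu=1}^2\big(P_\nu''-(a+b)P_\nu'+abP_\nu\big)\,du.\tag{5.6}$$
The integrand equals
$$(P_1''-a^2P_1)(P_2''-b^2P_2)-(a+b)\frac d{du}\big[(P_1'-aP_1)(P_2'-bP_2)\big].$$
Thus (5.6) is
$$m_1(a)m_2(b)+\frac{e^{a+b}}{a+b}\int_0^\infty(P_1''-a^2P_1)(P_2''-b^2P_2)\,du.$$
Adding the term with $(-a,-b)$ gives $\mathcal B(a,b)$. ∎

## 6. Proof of Theorem 3

### A mollifier for each derivative

Let $\Delta_0\in\{1,93/49\}$. In this section $j$ runs over $0\le j\le k$ with $j\equiv k\pmod2$. Take real $P_j\in C_c^\infty(-\infty,\Delta_0)$. Their supports lie in $(-\infty,\Delta)$ for some $\Delta<\Delta_0$. Put
$$F=L_z^{-1}\sum_j\xi^{(j)}(0)M(P_j),\qquad \Phi(x,u)=\sum_jx^jP_j(u),\qquad \Psi=\Phi_{uu}-\Phi_{xx}.$$
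The number $F$ is real. If $F\ne0$, then $r_f\equiv k\pmod2$ and $r_f\le k$.

Let $\Pi$ be a fixed nonzero polynomial in finitely many $\lambda(p)$, nonnegative when all the $\lambda(p)$ lie in $[-2,2]$. Take $z$ larger than these primes. Note that $L_z^{-1}$ is a polynomial, and that
$$\partial_a^j\big[e^{ax}(P''-a^2P)\big]_{a=0}=(\partial_u^2-\partial_x^2)\big(x^jP(u)\big).$$
Finitely many applications of Proposition 8 give, for non-exceptional $q$,
$$\mathbb E_q[\Pi F]=\langle\Pi\rangle m+o(1),\qquad \mathbb E_q[\Pi F^2]=\mathfrak S_z\langle\Pi\rangle(2m^2+v)+o(1),\tag{6.1}$$
where
$$m=(\Phi_x-\Phi_u)(1,0),\qquad v=\int_0^{\Delta_0}\!\!\int_{-1}^1\Psi(x,u)^2\,dx\,du.$$
Differentiating $(\Phi_x-\Phi_u)(1+u,u)$ with respect to $u$ shows that
$$m=\int_0^{\Delta_0}\Psi(1+u,u)\,du.$$

On $u\ge0$ we may prescribe $\Psi=\sum_jx^j\psi_j(u)$ freely, provided the $\psi_j$ are smooth and vanish near and beyond $\Delta_0$. Indeed, solve
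$$P_j''=\psi_j+(j+2)(j+1)P_{j+2}$$
downwards from $j=k$, with $P_{k+2}=0$ and zero initial data at $\Delta_0$. Then cut off each $P_j$ smoothly in $u<-1$.

We choose $\Psi(x,u)=\phi(u)\mathcal K(x,1+u)$, where $\phi$ is a smooth cutoff and $\mathcal K$ is the reproducing kernel
$$\mathcal K(x,y)=\sum_j(j+\tfrac12)\mathsf P_j(x)\mathsf P_j(y).$$
Orthogonality gives $\int_{-1}^1\mathcal K(x,y)^2dx=\mathcal K(y,y)$. So, as $\phi$ increases to 1 on $[0,\Delta_0)$, both $m$ and $v$ tend to
$$\int_1^{1+\Delta_0}\mathcal K(y,y)\,dy=\frac{B_k-1}2,\qquad B_k=B_k(\Delta_0).$$
Hence $m^2/(2m^2+v)$ tends to $\frac12-\frac1{2B_k}$. Also $\mathfrak S_z\to1$ as $z\to\infty$.

Given $\eta>0$, fix $\phi$ and $z$ suitably. Cauchy–Schwarz and (6.1) give
$$\mathbb E_q[\Pi\mathbf 1_{F\ne0}]\ge\langle\Pi\rangle\Big(\frac12-\frac1{2B_k}\Big)-\eta+o(1).$$
By (2.2) and (2.3), $\mathbb E_q[\Pi\mathbf 1_{r_f\equiv k\,(2)}]=\frac12\langle\Pi\rangle+o(1)$. Let $X_f$ be the indicator of the event that $r_f\equiv k\pmod2$ and $r_f\ge k+2$. Subtracting, we obtain
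$$\mathbb E_q[\Pi X]\le\frac{\langle\Pi\rangle}{2B_k}+\eta+o(1).\tag{6.2}$$

### Removing the harmonic weights

Fix a large $x$. The coefficient of $\lambda(l^2)$ in $\Omega(q^{1/10})-\Omega(x)$ is $\ll l^{-1}\min(1,\sqrt{l/x})$. So Lemma 4 gives
$$\mathbb E_q\big[(\Omega(q^{1/10})-\Omega(x))^2\big]\ll x^{-1}\log x.\tag{6.3}$$

For the Sato–Tate measure, $\Omega(x)$ converges in $L^2$ to $\zeta(2)\sum_l\lambda(l^2)/l$. This function has mean $\zeta(2)$. It is nonnegative, because it is also the $L^2$ limit of its partial Euler products, and these are positive. Hence $\langle|\Omega(x)|\rangle\to\zeta(2)$ as $x\to\infty$.

By the Weierstrass theorem there is a polynomial $\Pi$ with $|\Omega(x)|\le\Pi\le|\Omega(x)|+\eta$ whenever all the $\lambda(p)$ lie in $[-2,2]$. For $x$ large enough, (2.4), (6.3) and (6.2) give
$$\frac1{|H_q|}\sum_fX_f\le\frac1{2B_k}+O(\eta)+o(1).$$
Summing the exceptional sets over dyadic $Q$ completes the proof of Theorem 3. ∎

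## 7. Proofs of Theorems 1 and 2

For every $f$,
$$r_f=\mathbf 1_{f\text{ odd}}+2\sum_{k\ge0}\mathbf 1\big[r_f\equiv k\ (2),\ r_f\ge k+2\big].$$
The terms with $k>k_0$ contribute at most $r_f^2/k_0$. By (2.5), their average is $O(1/k_0)$. Take $k_0$ large and apply Theorem 3 for each $k\le k_0$. For any $\eta>0$ we get
$$\frac{\operatorname{rk}_{\rm an}J_0(q)}{\dim J_0(q)}\le\frac12+\sum_{k\ge0}\frac1{B_k(\Delta_0)}+\eta.\tag{7.1}$$
This holds for all large primes if $\Delta_0=1$. It holds for all but $O(X^{1-\delta})$ primes $q\le X$ if $\Delta_0=93/49$.

With $Y=1+\Delta_0$, direct integration gives
$$I_0=Y-1,\qquad I_1=Y^3-1,\qquad I_2=\tfrac14(9Y^5-10Y^3+5Y)-1,$$
$$I_3=\tfrac14(25Y^7-42Y^5+21Y^3)-1,$$
$$I_4=\tfrac1{64}(1225Y^9-2700Y^7+1998Y^5-540Y^3+81Y)-1.$$
The resulting values are:

| $\Delta_0$ | $B_0$ | $B_1$ | $B_2$ | $B_3$ | $I_4$ |
|---|---|---|---|---|---|
| $1$ | $2$ | $8$ | $55.5$ | $513$ | $>5333$ |
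| $93/49$ | $142/49$ | $(142/49)^3$ | $404.55\ldots$ | $8733.1\ldots$ | $>209000$ |

To bound the tail, use Laplace's formula
$$\mathsf P_j(y)=\frac1\pi\int_0^\pi\big(y+\sqrt{y^2-1}\cos\theta\big)^jd\theta.$$
It shows that $I_j/(2j+1)$ is the moment sequence of a positive measure on $(0,\infty)$. Its successive ratios are therefore nondecreasing. In both rows $(I_4/9)/(I_3/7)>8$, so $I_{j+1}\ge8I_j$ for $j\ge3$. Hence
$$\sum_{k\ge4}\frac1{B_k}\le\frac8{7I_4}.$$

Substituting these values,
$$\frac12+\sum_k\frac1{B_k(1)}<1.14519,\qquad \frac12+\sum_k\frac1{B_k(93/49)}<0.88876<\frac89.$$
With (7.1), this proves Theorem 2 and part 1 of Theorem 1.

Parts 2 and 3 are the cases $k=0$ and $k=1$ of Theorem 3. Finally, by Gross and Zagier [GZ], the Mordell–Weil rank of $J_0(q)(\mathbb Q)$ is at least $\#\{f:r_f=1\}$. Since $\frac12\big(1-(49/142)^3\big)>0.4794$, part 4 follows from part 3. ∎
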